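\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}

\title{A discrete Graf--Sauer theorem for nets in $\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 52C30, 05B30; Secondary: 14H50, 20N05}

\begin{document}

\begin{abstract}
Graf and Sauer proved that a hexagonal web of straight lines is dual to a
cubic curve. We prove finite analogues for 3-nets in the complex projective
plane, without assuming that the net realizes a group. A hexagonal net with no
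subnet of order between 2 and 16 is algebraic. Moreover, for every
$\varepsilon>0$ there is an $M$ such that an arbitrary net of order $n$ is
algebraic as soon as $(\frac12+\varepsilon)n^3$ of its triangles generate
cyclic subnets of order at least $M$. The constant $\frac12$ is sharp. The
cubics of different subnets need not overlap enough to be identified by
B\'ezout's theorem, so we compare them by an averaging argument in the Veronese
embedding.
\end{abstract}

\maketitle

\section{Introduction}

A 3-net in $\PP^2=\PP^2(\CC)$ is a realization of a latin square by lines. Such
nets give essential components of the resonance varieties of line arrangements,
and this led Yuzvinsky \cite{Yu} to ask which of them come from cubic curves. We
work in the dual plane throughout, so that a net consists of points.

\begin{definition}
A \emph{net of order $n$} is a union $X=A_1\cup A_2\cup A_3$ of three disjoint
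$n$-point subsets of $\PP^2$, called \emph{classes}, such that every line meeting
two classes meets each class in exactly one point. An element of
$A_1\times A_2\times A_3$ is a \emph{triple} if it is collinear, and a
\emph{triangle} otherwise. The net is \emph{algebraic} if it lies on a cubic,
possibly reducible, and \emph{cyclic} if its latin square is isotopic to the
table of $\ZZ_n$. The subnet \emph{generated} by a triangle is the smallest
subnet containing it. The net is \emph{hexagonal} if every triangle generates a
cyclic subnet.
\end{definition}

Nets that realize groups are well understood. Yuzvinsky \cite{Yu} proved that
cyclic nets are algebraic, and so are the nets realizing an Abelian group with an
element of order at least 10. Pereira and Yuzvinsky \cite{PY} realized the
dihedral groups, by the nets now said to be of tetrahedron type, and Urz\'ua
\cite{Ur} realized the quaternion group. Korchm\'aros, Nagy and Pace
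\cite{KNP,NP} showed that no other group nets exist. Much less is known about
other latin squares. Stipins \cite{St} found a net of order 5 that realizes no
group. Blokhuis, Korchm\'aros and Mazzocca \cite{BKM} treated nets with a class
on a line or two classes on a conic, and Korchm\'aros and Nagy \cite{KN} studied
diassociative loops.

The model for these algebraization results is the theorem of Graf and Sauer
\cite{GS} on webs. Its hypothesis, however, is only the hexagon condition, the
weakest of the classical closure conditions. Our aim is to obtain algebraization
of finite nets from that condition. Some restriction is unavoidable, because the
dihedral and quaternion nets are hexagonal.

Our first result (Theorem \ref{explicit}) holds for every order $n$: \emph{a
hexagonal net with no subnet of order between $2$ and $16$ is algebraic.} In
particular such a net realizes an Abelian group with at most two invariant
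factors. The second result (Theorem \ref{main}) applies to arbitrary nets and
allows small subnets: \emph{for every $\varepsilon>0$ there is an $M$ such that a
net of order $n$ is algebraic whenever at least $(\frac12+\varepsilon)n^3$ of its
triangles generate cyclic subnets of order at least $M$.} Nothing is assumed
about the other triangles. The dihedral nets show that $\frac12$ cannot be
lowered. These results fall short of a classification of all nets of large order,
which we leave as a conjecture.

The proofs for groups cannot be followed here. In a group net many cyclic subnets
have a whole class in common, and B\'ezout's theorem identifies their cubics. In
a hexagonal net two cyclic subnets may share no more than a triple. What we use
instead is that the subnets cover the pairs of points evenly. After a suitable
choice of coordinates, two random points of the net are nearly orthogonal in a
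Veronese embedding, whereas two random points of one cubic cannot be. This use of
rescaling and second moments comes from the work of Forster \cite{Fo} and from the
rank bounds for design matrices \cite{DSW,DGOS}. A different way of producing
cubics from many collinear triples, through overlapping triangular grids, appears
in the recent preprint \cite{Pre}; we do not use it.

Section 2 explains the hypothesis and is not needed for the proofs. In Section 3
we show that a net is algebraic if a cubic contains a majority of each class.
Section 4 introduces the averaging argument and proves the first result. Section
5 proves the second. Section 6 lists what remains open.

\section{Motivation: closure conditions and resonance}

Projection from a point of one class is a bijection between the other two
classes. Fix a triple $(a_1,a_2,a_3)$ and a point $x\in A_1$, and project $x$
successively from $a_2,a_1,a_3,a_2,a_1,a_3$. The classical hexagon condition
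requires that one always return to $x$. It is equivalent to the
power-associativity of all coordinate loops of the net (see \cite{Ac}). A
coordinate loop is obtained by choosing a triple as the identity, and then the
subloop generated by $x$ corresponds to the subnet generated by $(x,a_2,a_3)$. So
the classical condition agrees with our definition. It is weaker than the
conditions of Bol, Reidemeister and Thomsen, of which the last two characterize
groups and Abelian groups.

Our conclusions are not combinatorial consequences of the hypotheses. For
example, the table of a non-Abelian group of prime exponent $p$ satisfies the
hexagon condition and has no subsquare of order between 2 and $p-1$.

Every subnet of order at least 2 defines a two-dimensional component of the first
resonance variety of the dual arrangement \cite[Section 2]{Yu}. Thus our results
say that certain non-essential components force the essential one to come from a
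cubic. Conversely, Corollary \ref{many} shows that a large hexagonal net which is
not algebraic has at least a constant times $n^3$ non-local components.

\section{Restrictions on nets with many points on a cubic}

A line containing four points of a net meets only one class. We use this without
comment. We say that a finite set is \emph{dependent in degree $d$} if it fails to
impose independent conditions on forms of degree $d$.

\begin{lemma}[{\cite[Proposition 1]{EGH}}]\label{egh}
Suppose that a set of at most $2d+2$ points is dependent in degree $d$. Then
either $d+2$ of the points are collinear, or the set consists of $2d+2$ points on
a conic.
\end{lemma}

The last assertion of the next lemma is due to \cite{BKM}.

\begin{lemma}\label{line}
Let a line $L$ contain $k\ge2$ points of $A_1$. Then every polynomial $f$ of
degree less than $k$ on the affine plane $\PP^2\setminus L$ satisfies
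\[
\sum_{x\in A_2}f(x)=\sum_{x\in A_3}f(x).
\]
If $k=n\ge3$, the net is algebraic.
\end{lemma}

\begin{proof}
The line $L$ misses $A_2\cup A_3$. For $a\in L\cap A_1$ let $\lambda_a$ be a
nonzero linear form that is constant on the affine lines through $a$. These lines
match $A_2$ with $A_3$, so the identity holds for all powers of $\lambda_a$. For
$j<k$ the $k$ powers $\lambda_a^j$ span the binary forms of degree $j$. This
proves the identity. If $k=n$, then the $2n$ points of $A_2\cup A_3$ are dependent
in degree $n-1$, and no $n+1$ of them are collinear. By Lemma \ref{egh} they lie
on a conic.
\end{proof}

For irreducible cubics we need two incidence theorems. The implied constants
depend only on $e$ and $\eta$.

\smallskip
(I1) \cite[Theorem 1.3]{SSZ}. Put $k=e^2+1$ and let $\eta>0$. Between $s$ points
and $t$ distinct irreducible curves of degree at most $e$ in $\CC^2$ there are
$O(s^{k/(2k-1)+\eta}\,t^{(2k-2)/(2k-1)}+s+t)$ incidences.

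\smallskip
(I2) \cite[Theorem 6.1]{RSZ}. Let $\Gamma$ be an irreducible cubic and
$\Delta\ne\Gamma$ an irreducible curve of degree at most $e$. If
$S_1,S_2\subset\Gamma$ and $S_3\subset\Delta$ have at most $n$ points each, then
$S_1\times S_2\times S_3$ contains $O(n^{11/6})$ collinear triples of distinct
points.

\smallskip
The idea of composing two projections in the following proof goes back to Elekes
(cf.\ \cite{ES}).

\begin{lemma}\label{closed}
Let $\delta>0$ and let $n$ be sufficiently large in terms of $\delta$. For every
net of order $n$ and every irreducible cubic $\Gamma$, fewer than $\delta n^2$
triples have exactly two points on $\Gamma$.
\end{lemma}

\begin{proof}
Suppose not. In this proof constants may depend on $\delta$. After renumbering
the classes, at least $\delta n^2/3$ triples $(a,b,c)$ have $a,b\in\Gamma$ and
$c\notin\Gamma$. Let $C$ be the set of points $c$ that occur in at least
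$\delta n/6$ of them. At least $\delta n^2/6$ of these triples have $c\in C$. By
the Cauchy--Schwarz inequality they form $\gg n^3$ pairs $(a,b,c)$, $(a',b,c')$
with a common point $b$ and with $c\ne c'$. Given $c$ and $c'$, the point $a$
determines the pair. Hence $\gg n^2$ pairs $(c,c')$ occur with $\gg n$ pairs
$(a,a')$ each.

For $c,c'\notin\Gamma$ let $\Theta(c,c')\subset\Gamma\times\Gamma$ be the closure
of the set of $(x,x')$ for which there is a point $y\in\Gamma\setminus\{x,x'\}$
such that $c$ lies on the line $xy$ and $c'$ lies on the line $x'y$. Each of
$x,x'$ determines the other up to finitely many choices. So $\Theta(c,c')$ has
dimension at most one and bounded degree, and its one-dimensional components
dominate both factors. For each of the above pairs $(c,c')$, some component
contains $\gg n$ points of $(A_1\cap\Gamma)^2$.

Map an affine part of $\Gamma\times\Gamma$ to $\CC^2$ by taking a generic affine
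coordinate on each factor, and apply (I1) with $s\le n^2$ and with $\eta$ small.
It shows that only $O(n^{1.1})$ irreducible curves of bounded degree contain
$\gg n$ points of $(A_1\cap\Gamma)^2$. So for one such curve $\psi$ the set
\[
V=\{(c,c')\in(\PP^2\setminus\Gamma)^2:\ c\ne c',\ \psi\subset\Theta(c,c')\}
\]
contains $\gg n^{0.9}$ points of $C\times C$. This set is constructible, of
bounded complexity.

Both projections of $V$ have finite fibers. Indeed, fix $c$ and suppose that $c'$
can run over an irreducible curve. A general point $(x,x')\in\psi$ leaves finitely
many choices for $y$, so this curve is a line through $x'$. That cannot hold for a
general $x'\in\Gamma$. The other projection is treated in the same way.

We claim that $\dim V\le1$. Otherwise a component $V_0$ of $V$ dominates both
copies of $\PP^2$. Near a general point of $V_0\times\psi$ we can write $c'=g(c)$
and $x'=h(x)$ with $g$ and $h$ locally biholomorphic, and we can take for $y$ a
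holomorphic branch of the intersection of the line $xc$ with $\Gamma$. As $c$ moves
along that line, $y$ stays fixed. Thus $g$ maps the line $xy$ into the line
$h(x)y$, for all $(x,y)$ in an open subset of $\Gamma\times\Gamma$. These lines
$xy$ form an open family. By analytic continuation $g$ takes all lines in its
domain to lines, so $g$ is a projective transformation. It maps lines through $y$
to lines through $y$, and so it fixes $y$. Since $y$ fills an open subset of
$\Gamma$, the map $g$ is the identity. This contradicts $c\ne c'$.

Consequently $\gg n^{0.9}$ points of $C$ lie on an irreducible curve
$\Delta\ne\Gamma$ of bounded degree. They occur in $\gg n^{1.9}$ triples whose
other two points are on $\Gamma$. This contradicts (I2).
\end{proof}

Call a sequence $(\Gamma_1,\Gamma_2,\Gamma_3)$ of irreducible curves
\emph{admissible} if it consists of one cubic taken three times, or of a conic
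taken twice and a line (in some order), or of three distinct lines.

\begin{theorem}\label{majority}
Let $\varepsilon>0$ and let $n$ be sufficiently large in terms of $\varepsilon$.
If $(\Gamma_1,\Gamma_2,\Gamma_3)$ is admissible and
$|A_i\cap\Gamma_i|\ge(\frac12+\varepsilon)n$ for $i=1,2,3$, then the net is
algebraic.
\end{theorem}

\begin{proof}
\emph{Case 1: one of the curves, say $L=\Gamma_1$, is a line.} Put
$k=|A_1\cap L|$, let $Q$ be the conic $\Gamma_2\cup\Gamma_3$, and let
$R=(A_2\cup A_3)\setminus Q$. Suppose $R\ne\emptyset$. Lemma \ref{line}, applied
to the multiples of the equation of $Q$, shows that $R$ is dependent in degree
$k-3$. Since $|R|\le n\le2(k-3)+1$, Lemma \ref{egh} gives $k-1$ collinear points
in $R$. They belong to one class, but each class has fewer than $n/2$ points in
$R$. Therefore $A_2\cup A_3\subset Q$. If $Q$ is a pair of lines, then
$A_2\subset\Gamma_2$ and we finish by Lemma \ref{line}.

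Let $Q$ be irreducible. No point $a\in A_1$ lies on $Q$, and projection from $a$
defines an involution of $Q$ that exchanges $A_2$ and $A_3$. These involutions
generate a finite group $G\subset\mathrm{PGL}_2(\CC)$. The line $L$ is not tangent
to $Q$, since otherwise two points of $A_1\cap L$ would give a parabolic element of
$G$. Choose a coordinate $t$ on $Q$ with $L\cap Q=\{0,\infty\}$. The points of
$L\setminus Q$ correspond to the involutions $t\mapsto\lambda/t$. The ratios of
the $k$ values of $\lambda$ coming from $A_1\cap L$ generate a group that acts
freely on $A_2$. Its order divides $n$ and exceeds $n/2$, so it is the group
$\mu_n$ of $n$th roots of unity. Thus $A_2=\beta\mu_n$ and $A_3=\gamma\mu_n$ for
some $\beta,\gamma$.

As $n>5$, the group $G$ is cyclic or dihedral and preserves $\{0,\infty\}$. So a
point of $A_1\setminus L$ can only give the involution $t\mapsto-t$. If there were
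such a point, the other $n-1$ points of $A_1$ would give all but one of the values
$\lambda\in\beta\gamma\mu_n$. But $-t^2$ takes at least two values in
$\beta\gamma\mu_n$ as $t$ runs over $A_2$. Hence some chord $\{t,-t\}$ would contain
two points of $A_1$, which is impossible. So $X\subset L\cup Q$.

\emph{Case 2: $\Gamma_i=\Gamma$ is an irreducible cubic.} Put
$n_i=|A_i\cap\Gamma|$. There are $(n-n_1)n_2$ triples with $a_1\notin\Gamma$ and
$a_2\in\Gamma$. By Lemma \ref{closed} all but $o(n^2)$ of them have
$a_3\notin\Gamma$. Hence
\[
(n-n_1)n_2\le(n-n_1)(n-n_3)+o(n^2).
\]
Since $n_2+n_3-n\ge2\varepsilon n$, we get $n_1=n-o(n)$, and likewise for $n_2$
and $n_3$. So all but $o(n^2)$ triples lie in the group of regular points of
$\Gamma$, where they satisfy $a_1+a_2+a_3=0$.

We now use the following fact \cite[Proposition A.5]{GT}. If three subsets of an
Abelian group have $n+o(n)$ elements each and give $n^2-o(n^2)$ solutions of
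$a_1+a_2+a_3=0$, then they differ in $o(n)$ elements from three cosets, with sum
zero, of one finite subgroup $H$. In our case the cosets $B_1,B_2,B_3$ are
distinct, because the classes are disjoint. So they form an algebraic net.

Let $F_i$ and $G_i$ be the products of the linear forms dual to the points of
$A_i$ and of $B_i$. By \cite[Lemma 3.1]{Yu} they can be scaled so that
$\sum F_i=\sum G_i=0$. In lowest terms, $u_i=F_i/G_i$ has numerator and
denominator of degree $o(n)$. We have
\[
G_1(u_1-u_3)+G_2(u_2-u_3)=0.
\]
Since $G_1$ and $G_2$ are coprime of degree $n+o(n)$, this forces $u_1=u_2=u_3$.
Then $F_i/F_j=G_i/G_j$ for all $i,j$, and so $A_i=B_i$.
\end{proof}

\section{Hexagonal nets without small subnets}

We first recall the shape of a cyclic net.

\begin{lemma}[{\cite[Theorem 5.3, Proposition 5.6]{Yu},
\cite[Section 4]{KNP}}]\label{cyclic}
Let $Y=Y_1\cup Y_2\cup Y_3$ be a cyclic net of order $m\ge10$. There is an
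admissible sequence $(\Gamma_1,\Gamma_2,\Gamma_3)$ such that $Y_i$ lies in the set
$\Gamma_i^0$ of points of $\Gamma_i$ that are regular on the cubic
$\Gamma_1\cup\Gamma_2\cup\Gamma_3$. The curves $\Gamma_i^0$ can be identified with
one group, an elliptic curve or $\CC^*$, so that collinearity means having sum
zero. The classes $Y_i$ are then cosets of a cyclic subgroup $H_Y$ of order $m$.
\end{lemma}

By B\'ezout's theorem the curves $\Gamma_i=\Gamma_i(Y)$ are unique. We call their
union \emph{the cubic of $Y$}, and we write the group additively in all cases.

Fix a class, say $A_1$. A triangle $(a_1',a_2,a_3)$ is the same thing as a triple
$p=(a_1,a_2,a_3)$ together with a point $a_1'\in A_1\setminus\{a_1\}$. So each
ordered pair of distinct points of $A_1$ occurs as $(a_1,a_1')$ for exactly $n$
triangles. In this notation the triangles that generate a given cyclic subnet $Y$
are
\begin{equation}\label{gen}
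(p,\ a_1+s),\qquad p\text{ a triple of }Y,\quad s\text{ a generator of }H_Y.
\end{equation}
The same holds for the other two classes.

Let $D=\binom{d+2}{2}$. A basis $f_1,\dots,f_D$ of the forms of degree $d$ assigns
to $x\in\PP^2$ the orthogonal projection $P(x)$ of $\CC^D$ onto the line spanned
by $(f_1(x),\dots,f_D(x))$. We give matrices the inner product
$\langle S,S'\rangle=\operatorname{tr}(S^*S')$. Then $\|P(x)\|=1$ and
$0\le\langle P(x),P(y)\rangle\le1$.

\begin{lemma}\label{frame}
Let $d\ge3$.

\textup{(i)} For every basis and every probability measure $\nu$ supported on a
cubic,
\[
\Bigl\|\int P\,d\nu\Bigr\|^2\ge\frac1{3d}.
\]

\textup{(ii)} Let $Z\subset\PP^2$ be finite and nonempty. Suppose that every
nonempty $F\subset Z$ that imposes exactly $r<D$ conditions on forms of degree $d$
has $|F|<r|Z|/D$. Then there is a basis for which the mean of $P$ over $Z$ is
$I/D$.
\end{lemma}

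\begin{proof}
(i) The image of a cubic spans a space of dimension at most
$D-\binom{d-1}{2}=3d$. So $\int P\,d\nu$ is a Hermitian matrix of trace 1 and rank
at most $3d$. Apply the Cauchy--Schwarz inequality to its eigenvalues.

(ii) This is the standard theorem on radial isotropic position; see \cite{Ba,Fo}.
Over $\CC$ it follows from \cite{KeN}. Indeed, let $v_x\in\CC^D$ represent the
image of $x$ in some basis. The hypothesis is the Hilbert--Mumford criterion for
the stability of $\bigotimes_{x\in Z}v_x$ under $\mathrm{SL}_D(\CC)$. Hence
$\sum_x\log\|gv_x\|^2$ attains a minimum on that group. At a minimum, the
vanishing of the derivative says that the sum of the projections onto the vectors
$gv_x$ is a scalar matrix.
\end{proof}

\begin{theorem}\label{explicit}
A hexagonal net that has no subnet of order $m$ with $2\le m\le16$ is algebraic.
\end{theorem}

\begin{proof}
We may assume $n>1$. Call the subnets generated by triangles \emph{blocks}. The
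order $m$ of a block has no prime factor less than 17, so $\varphi(q)\ge16$ for
every divisor $q>1$ of $m$. Put $N=3n\ge51$. We distinguish two cases.

\emph{Case 1: some class, say $A_2$, lies on an irreducible curve $\Delta$ of
degree at most $3$.} Then $\Gamma_2(Y)=\Delta$ for every block $Y$. If $\Delta$ is
a cubic, it contains all blocks and hence $X$. If $\Delta$ is a line, apply Lemma
\ref{line}.

Let $\Delta$ be a conic. In each triple exactly one of $a_1,a_3$ lies on $\Delta$,
and this choice is the same for all triples of a block. Two triples with a common
point lie in a block, so the choice is the same throughout the net. Say
$A_3\subset\Delta$. Then any two points of $A_1$ lie on a line that contains at
least 17 points of $A_1$. By Hirzebruch's inequality \cite{Hi}, a finite
non-collinear set in $\PP^2$ has a line containing exactly two or three of its
points. So $A_1$ is collinear and the net is algebraic.

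\emph{Case 2: no class lies on such a curve.} We shall reach a contradiction. We
first claim that every curve $\Delta$ of degree $e$ satisfies
\begin{equation}\label{mass}
|X\cap\Delta|<\frac{eN}{16}.
\end{equation}
It suffices to prove this for irreducible $\Delta$. There is a triple $p$ such that
$\Delta$ is not a component of the cubic of any block containing $p$. Indeed, if
$\Delta$ is a component for no block, any $p$ will do. If $\Delta$ is a conic or a
cubic, take a triple with two points off $\Delta$. If $\Delta$ is a line and is a
component for some block, then it meets only one class, and we take a triple whose
point in that class is off $\Delta$.

Sort the points $x\in X\setminus p$ according to the block generated by $p$ and
$x$. By \eqref{gen}, a block of order $m$ receives $3\varphi(m)\ge48$ points. So
$X$ is covered by at most $(N-3)/48$ blocks containing $p$. Each of them has at most
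$3e$ points on $\Delta$, and \eqref{mass} follows.

Next we check the hypothesis of Lemma \ref{frame}(ii) for $Z=X$, $d=6$ and $D=28$.
Let $F\subset X$ impose $r$ conditions, $1\le r<28$. Then $F$ lies on a sextic, so
$|F|<3N/8<11N/28$. This settles the case $r\ge11$. If $|F|=r$, the required
inequality holds because $N>28$. If $r\le10$ and $|F|>r$, then Lemma \ref{egh}
shows that $F$ has 8 collinear points, so $r\ge7$. It also shows that $F$ has at
most 3 points off their line, since 7 points on the line and 4 off it are
independent. Hence $|F|<N/16+3<7N/28$.

Choose a basis as in Lemma \ref{frame}(ii), and let $R_i$ be the mean of $P$ over
$A_i$. Then
\begin{equation}\label{global}
\|R_1+R_2+R_3\|^2=\frac9{28},\qquad\|R_i\|^2\ge\frac1{28}.
\end{equation}
For a block $Y$ let $S_i$ be the mean of $P$ over $Y_i$. Let $g_i$ be the mean of
$\langle P(x),P(x+s)\rangle$ over $x\in Y_i$ and the generators $s$ of $H_Y$.
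Expand $P$ on the coset $Y_i$ in characters of $H_Y$. The coefficient of the
trivial character is $S_i$, and the squared norms of the other coefficients add up
to $1-\|S_i\|^2$. The mean of a character of order $q>1$ over the generators is
$\mu(q)/\varphi(q)\ge-1/16$, where $\mu$ is the M\"obius function. Therefore
\[
g_i\ge\|S_i\|^2-\frac{1-\|S_i\|^2}{16},\qquad\text{that is,}\qquad
\|S_i\|^2\le\frac{16g_i+1}{17}.
\]
Lemma \ref{frame}(i), applied to the uniform measure on $Y$, now gives
\begin{equation}\label{local}
\frac12\le\|S_1+S_2+S_3\|^2\le
\sum_{i\ne j}\langle S_i,S_j\rangle+\sum_i\frac{16g_i+1}{17}.
\end{equation}

Let $Y$ be generated by a uniformly random triangle. Given $Y$, the points of that
triangle in classes $i\ne j$ are uniformly distributed on $Y_i\times Y_j$, by
\eqref{gen}. Unconditionally they are uniformly distributed on $A_i\times A_j$. So
the expectation of $\langle S_i,S_j\rangle$ is $\langle R_i,R_j\rangle$. Similarly,
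the expectation of $g_i$ is the mean of $\langle P(a),P(a')\rangle$ over distinct
$a,a'\in A_i$. This mean is $(n\|R_i\|^2-1)/(n-1)\le\|R_i\|^2$. Taking expectations
in \eqref{local} and using \eqref{global}, we obtain
\[
\frac12\le\frac9{28}+\sum_i\frac{1-\|R_i\|^2}{17}
\le\frac9{28}+\frac3{17}\cdot\frac{27}{28}=\frac{117}{238}.
\]
This is false, so Case 2 does not occur.
\end{proof}

\section{Algebraization of arbitrary nets}

Call a triangle \emph{$M$-long} if it generates a cyclic subnet of order at least
$M$. If that order has small prime factors, the Fourier estimate of Section 4 is
too weak. We shall replace the generator $s$ by a fixed multiple $ks$ and use
equidistribution in a compact torus.

Let $\TT=(\RR/\ZZ)^2$. The closed subgroups of $\TT$ form a countable compact space
in the Hausdorff metric, in which the finite subgroups are isolated. We write $S^0$
for the identity component of a closed subgroup $S$.

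\begin{lemma}\label{equi}
Let finite cyclic subgroups $H_j\subset\TT$ converge to an infinite subgroup $S$,
and let $k$ be a positive multiple of $[S:S^0]$. Choose independently a uniformly
random element $h\in H_j$ and a uniformly random generator $s$ of $H_j$. Then
$(h,ks)\in S\times S^0$ for large $j$, and its distribution tends to the Haar
measure of $S\times S^0$.
\end{lemma}

\begin{proof}
For every character $\chi$ of $\TT$ the groups $\chi(H_j)$ converge to $\chi(S)$.
The circle has no small subgroups, so for large $j$ the character $\chi$ is trivial
on $H_j$ exactly when it is trivial on $S$. Since $S$ is the common kernel of
finitely many characters, eventually $H_j\subset S$, and then $ks\in S^0$. It also
follows that $h$ becomes equidistributed in $S$. If $\chi$ is nontrivial on $S^0$,
the order $q_j$ of $\chi^k$ on $H_j$ tends to infinity. The mean of $\chi(ks)$ is
$\mu(q_j)/\varphi(q_j)$, which tends to zero. Weyl's criterion completes the proof.
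\end{proof}

For a cyclic net $Y$ of order at least 10 we place $H_Y$ inside $\TT$ as follows.
If the cubic is smooth, we write it as $\CC/(\ZZ+\ZZ\tau)$ with $\tau$ in the
standard fundamental domain, and identify it with $\TT$ by the basis $1,\tau$.
Otherwise $H_Y$ lies in the unit circle of $\CC^*$, which we identify with
$(\RR/\ZZ)\times\{0\}$.

We shall apply Lemma \ref{equi} to the functions
\begin{equation}\label{test}
(u,t)\longmapsto\langle P(x_0+u),P(x_0+u+t)\rangle,\qquad(u,t)\in S\times S^0,
\end{equation}
where $x_0\in\Gamma_i^0$. For fixed $S$ and $d$, the convergence of their means is
uniform in the cubic, the point $x_0$ and the basis defining $P$. Indeed, the
Weierstrass function $\wp(z;\tau)$, with $\tau$ in the fundamental domain and $z$
in the fundamental parallelogram, is definable in the o-minimal structure
$\RR_{\mathrm{an},\exp}$ \cite{PS}. The components of singular cubics have rational
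parametrizations of degree at most 3. So the functions \eqref{test} belong to one
definable family with values in $[0,1]$. Divide $S\times S^0$ into small equal
cubes. In a definable family, the boundary of each superlevel set meets a
proportion of the cubes that tends to zero uniformly with the mesh (see \cite{YC}).
Hence equidistribution on cubes gives the asserted uniformity.

\begin{proposition}\label{concentration}
For every $\varepsilon>0$ there is an $M\ge10$ with the following property. For
every net, of any order $n$, there is a curve $\Delta$ of degree at most $M$ such
that all but at most $\varepsilon n^3$ of the $M$-long triangles generate a subnet
whose cubic is contained in $\Delta$.
\end{proposition}

\begin{proof}
Otherwise, for each $j\ge10$ there is a net $X_j$ for which the assertion fails
with $M=j$. We omit the index $j$ when possible, and we pass to subsequences
freely.

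Let $Y$ be generated by a uniformly random $j$-long triangle of $X_j$. We may
assume that the distribution of $H_Y$ converges. The limit is supported on the
infinite subgroups of $\TT$. Choose finitely many of them, of total mass greater
than $1-\varepsilon/4$, and let $k$ be a common multiple of their numbers of
components. There are numbers $\delta_j\to0$ such that, for large $j$, all but
$\varepsilon n^3/2$ of the $j$-long triangles have $H_Y$ within distance $\delta_j$
of one of the chosen subgroups. We discard the exceptions.

Fix an integer $d\ge3$ with $d>36k^2/\varepsilon$, and put $D=\binom{d+2}2$ and
$\zeta=\varepsilon/(7D)$. As long as some curve of degree $d$ contains at least
$\zeta n$ points of the net not yet covered, add it to $\Delta$. The resulting curve
$\Delta$, possibly empty, has degree at most $3d/\zeta$. For large $j$ this is less
than $j$. So more than $\varepsilon n^3/2$ of the remaining $j$-long triangles have
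a cubic that is not contained in $\Delta$. After renumbering the classes, the set
$\mathcal T$ of those with $\Gamma_1(Y)\not\subset\Delta$ has at least
$\varepsilon n^3/6$ elements. Membership in $\mathcal T$ depends only on the
generated subnet $Y$.

Put $Z=A_1\setminus\Delta$. For each such $Y$, all but at most $3\deg\Delta$ points
of $Y_1$ lie in $Z$, while $|Y_1|\ge j$. Thus a proportion $1-o(1)$ of the triangles
in $\mathcal T$ have their first point in $Z$, and so $|Z|\ge\varepsilon n/7$ for
large $j$. Every curve of degree $d$ contains fewer than $\zeta n\le|Z|/D$ points of
$Z$. By Lemma \ref{frame}(ii) there is a basis for which
\begin{equation}\label{pairs}
\sum_{a,a'\in Z}\langle P(a),P(a')\rangle=\frac{|Z|^2}{D}\le\frac{n^2}{D}.
\end{equation}
Write the triangles of $\mathcal T$ as $(p,a_1+s)$, as in \eqref{gen}, and put
\[
\Sigma=\sum_{\mathcal T}\langle P(a_1),P(a_1+ks)\rangle.
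\]

To bound $\Sigma$ from below, fix $Y$ and $x_0\in Y_1$, and let $S$ be the chosen
subgroup near $H_Y$. By Lemma \ref{equi} and the uniformity noted above, the mean of
the summand over the triangles generating $Y$ is
\[
\int_S\int_{S^0}\langle P(x_0+u),P(x_0+u+t)\rangle\,dt\,du+o(1).
\]
By invariance of Haar measure, the double integral equals
\[
\int_S\Bigl\|\int_{S^0}P(x_0+u+t)\,dt\Bigr\|^2du,
\]
which is at least $1/(3d)$ by Lemma \ref{frame}(i). Therefore
$\Sigma\ge(\varepsilon/(18d)-o(1))n^3$.

To bound $\Sigma$ from above, consider the triangle $(p,a_1+ks)$. For large $j$ it
generates a cyclic subnet of $Y$ of order at least $j/k\ge10$. So it determines the
curves $\Gamma_i(Y)$, and with them the group structure on $\Gamma_1^0$ with origin
$a_1$. Multiplication by $k$ in that group has a kernel of order at most $k^2$.
Hence the map $(p,a_1+s)\mapsto(p,a_1+ks)$ is at most $k^2$-to-one on $\mathcal T$.
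Each pair of points of $A_1$ therefore occurs at most $k^2n$ times in $\Sigma$. Only
$o(n^3)$ terms involve a point outside $Z$. So \eqref{pairs} gives
$\Sigma\le(k^2/D+o(1))n^3$.

It follows that $\varepsilon/(18d)\le k^2/D<2k^2/d^2$. This contradicts the choice
of $d$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is an $M$ such that every net of order $n$ with at
least $(\frac12+\varepsilon)n^3$ $M$-long triangles is algebraic. In particular,
such a net realizes an Abelian group with at most two invariant factors.
\end{theorem}

\begin{proof}
Let $M_0$ be given by Proposition \ref{concentration} for $\varepsilon/3$, and take
$M\ge M_0$ large. The hypothesis implies $n\ge M$. There is a curve $\Delta$ of
degree at most $M_0$ that contains the cubics of at least
$(\frac12+\frac{2\varepsilon}3)n^3$ of the $M$-long triangles.

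For each admissible sequence $\gamma=(\Gamma_1,\Gamma_2,\Gamma_3)$ of components of
$\Delta$, let $t_\gamma$ be the number of triples in
$\Gamma_1\times\Gamma_2\times\Gamma_3$, and let $s_\gamma=\min_i|A_i\cap\Gamma_i|$.
For any $i$, a triangle generating $Y$ is determined by a triple of $Y$ and a point
of $Y_i$. So at most $t_\gamma s_\gamma$ triangles generate a subnet with the
sequence $\gamma$, and
\[
\sum_\gamma t_\gamma s_\gamma\ge\Bigl(\frac12+\frac{2\varepsilon}3\Bigr)n^3.
\]
A triple counted for two different sequences contains a common point of two
components of $\Delta$. There are boundedly many such points and sequences, so
$\sum_\gamma t_\gamma\le n^2+O_{M_0}(n)$. If $M$ is large enough, it follows that
$s_\gamma\ge(\frac12+\frac\varepsilon3)n$ for some $\gamma$. By Theorem
\ref{majority} the net is algebraic. The last assertion is the description of
algebraic nets in \cite[Section 4]{KNP}.
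\end{proof}

\begin{example}
\upshape
Let $q$ be an odd prime, and consider the net of \cite{PY} that realizes the
dihedral group of order $n=2q$. Label it so that the triples are the solutions of
$xyz=1$. A triangle $(x,y,z)$ generates a cyclic subnet whose order is the order of
$xyz$. Hence $(\frac12-\frac1n)n^3$ triangles are $q$-long. The group is not
Abelian, so the net is not algebraic. Thus the constant $\frac12$ in Theorem
\ref{main} cannot be lowered. Since this net is hexagonal, the condition on small
subnets in Theorem \ref{explicit} cannot be omitted either.
\end{example}

\begin{corollary}\label{many}
There is an absolute constant $M$ such that every hexagonal net of order $n\ge8$ is
either algebraic or contains at least $n^3/(8M^3)$ subnets of order between $2$ and
$M$.
\end{corollary}

\begin{proof}
Take $M$ from Theorem \ref{main} with $\varepsilon=1/4$. There are $n^3-n^2$
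triangles. If the net is not algebraic, more than $n^3/4-n^2\ge n^3/8$ of them
generate subnets of order less than $M$. Each such subnet contains fewer than $M^3$
triangles.
\end{proof}

\section{Conjectures and open problems}

Theorem \ref{main} leaves a problem of Burnside type. It concerns the hexagonal nets
in which about half of the triangles, or more, generate subnets of bounded order.

\begin{conjecture}
Every hexagonal net of sufficiently large order realizes a group.
\end{conjecture}

By \cite{KNP} such a net would be algebraic or of tetrahedron type. We expect that
no closure condition is needed at all.

\begin{conjecture}
Every net of sufficiently large order is algebraic or of tetrahedron type.
\end{conjecture}

Our method does not reach either statement, because it needs many subnets that are
large and are already known to lie on cubics. The following problems isolate these
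two limitations.

\medskip
\noindent\textbf{Problem 1.} Is every hexagonal net without subnets of order 2
algebraic?

\medskip
\noindent\textbf{Problem 2.} Does Theorem \ref{main} remain true if the subnets
generated by the triangles are only required to be proper and of order at least $M$?

\end{document}
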